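\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}

\newcommand{\ls}{\lesssim}
\newcommand{\la}{\lambda}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[An elementary proof of orthonormal Strichartz estimates]{An elementary proof of the orthonormal Strichartz estimates on compact manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short real-variable proof of the Strichartz estimates of Wang-Zhang-Zhang \cite{WZZ} for orthonormal systems on compact manifolds, in their full range, for the fractional Schr\"odinger, wave and Klein-Gordon equations. We cut the kernel of a weighted $TT^*$ operator in two and count its eigenvalues by Bessel's inequality. This treats the subcritical, critical and supercritical regimes at once. The Keel-Tao endpoint has a separate proof of a few lines. No analytic family, singular integral, interpolation theorem or single-function Strichartz estimate is used. We quote only the classical dispersive estimates and the one-dimensional Hardy-Littlewood-Sobolev inequality.
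\end{abstract}

\maketitle

\section{Introduction}
Let $M$ be a closed smooth Riemannian manifold of dimension $d\ge1$, and write $\Delta$ for its nonnegative Laplace-Beltrami operator. We consider the groups $e^{itP}$ with $P=\Delta^{\alpha/2}$, $\alpha\neq1$ (fractional Schr\"odinger), and with $P=\sqrt{m^2+\Delta}$ (wave and Klein-Gordon). Let $(e_k)_k$ be an orthonormal basis of $L^2(M)$ with $\sqrt\Delta\, e_k=\la_ke_k$, and let $\mathcal H_N$ be the span of the $e_k$ with $\la_k\le N$. Fix a bounded interval $I$. The subject of this paper is the inequality
\begin{equation}\label{main}
\Big\|\sum_j\nu_j|e^{itP}f_j|^2\Big\|_{L_t^{p/2}L_x^{q/2}(I\times M)}\ls N^{\sigma}\|\nu\|_{l^\beta}
\end{equation}
for orthonormal systems $(f_j)_j$ in $\mathcal H_N$. The sum on the left is the density of a system of free fermions. For $\beta=1$ the inequality is equivalent to a single-function Strichartz estimate, and any larger $\beta$ expresses a gain from orthogonality.

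Such inequalities were discovered in $\mathbb R^d$ by Frank-Lewin-Lieb-Seiringer \cite{FLLS}, and extended by Frank-Sabin \cite{FS}, Bez-Hong-Lee-Nakamura-Sawano \cite{BHLNS} and Bez-Lee-Nakamura \cite{BLN}. Nakamura \cite{Nak} treated the flat torus. On a general compact manifold, Wang-Zhang-Zhang \cite{WZZ} proved \eqref{main} with the same power of $N$ as in the single-function estimates of Kapitanski \cite{Kap}, Burq-G\'erard-Tzvetkov \cite{BGT} and Dinh \cite{Dinh}. The two theorems below are theirs \cite[Theorems 1 and 3]{WZZ}. Our contribution is the proof.

\medskip
\noindent\textbf{Notations.} We write $X\ls Y$ for $X\le CY$, and $X\approx Y$ for a two-sided bound. Constants never depend on $N$, $\nu$ or $(f_j)_j$. A prime on an exponent denotes its H\"older conjugate, and $\|T\|$ is the norm of an operator between $L^2$ spaces. Multiplication by the indicator function $\one_E$ is also written $\one_E$.

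\subsection{Fractional Schr\"odinger equations}
For an integer $n\ge1$, call $(p,q)$ \emph{$n$-admissible} if
\[
2\le p\le\infty,\qquad 2\le q<\infty,\qquad \frac1p=\frac n2\Big(\frac12-\frac1q\Big).
\]
These pairs fall into four regimes, each with its own range of $\beta\ge1$. A fraction with denominator zero is read as $\infty$.

\smallskip
(i) Subcritical regime, $2\le q<\frac{2(n+1)}{n-1}$: \ $\beta\le\frac{2q}{q+2}$.

(ii) Critical point, $n\ge2$ and $q=\frac{2(n+1)}{n-1}$: \ $\beta<p/2$.

(iii) Supercritical regime, $n\ge2$ and $\frac{2(n+1)}{n-1}<q<\frac{2n}{n-2}$: \ $\beta<p/2$.

(iv) Keel-Tao endpoint, $n\ge3$ and $(p,q)=(2,\frac{2n}{n-2})$: \ $\beta=1$.

\begin{thm}\label{thmS}
Let $d\ge1$, $\alpha\in(0,\infty)\setminus\{1\}$ and $P=\Delta^{\alpha/2}$. Let $(p,q)$ be $d$-admissible and let $\beta$ be as in {\rm(i)--(iv)} with $n=d$. Then \eqref{main} holds with
\[
\sigma=\tfrac2p\max\{1,\,2-\alpha\}
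\]
for every $N\ge1$, every orthonormal system $(f_j)_j$ in $\mathcal H_N$ and every $\nu\in l^\beta$.
\end{thm}

For an $n$-admissible pair, $\frac{2q}{q+2}<\frac p2$ holds exactly in the subcritical regime. Hence (i)--(iii) amount to the single condition
\begin{equation}\label{range}
\beta\le\frac{2q}{q+2}\qquad\text{and}\qquad\beta<\frac p2,
\end{equation}
and the proof will not distinguish between these three regimes. For the sharpness of the exponents, see \cite[Section 5]{WZZ}.

\subsection{Wave and Klein-Gordon equations}
These flows disperse in one direction fewer, so the relevant value of $n$ is $d-1$.

\begin{thm}\label{thmW}
Let $d\ge2$, $m\ge0$ and $P=\sqrt{m^2+\Delta}$. Let $(p,q)$ be $(d-1)$-admissible and let $\beta$ be as in {\rm(i)--(iv)} with $n=d-1$. Then \eqref{main} holds with $\sigma=\frac2p\frac{d+1}{d-1}$ for every $N\ge1$, every orthonormal system $(f_j)_j$ in $\mathcal H_N$ and every $\nu\in l^\beta$.
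\end{thm}

\subsection{Comparison with earlier proofs}
The main step is to pass from a dispersive estimate to an orthonormal one. In \cite{WZZ} this is done by the method of Frank-Sabin \cite{FS}. The $TT^*$ kernel is multiplied by $(t-s)^{-1-z}$. The resulting analytic family is bounded on one line by the Hardy-Littlewood-Sobolev inequality, and on another by the $L^2$ theory of truncated singular integrals. Stein interpolation in Schatten classes then gives the window $\frac{2(n+2)}n<q<\frac{2(n+1)}{n-1}$. The other pairs are reached by further interpolation, with the conservation law on one side and with single-function estimates, including the endpoint of Keel-Tao \cite{KT}, on the other. For abstract versions, see Hoshiya \cite{Hos} and Feng-Mondal-Song-Wu \cite{FMSW}.

Two recent works are closer to the argument given here. Feng-Lee-Lee \cite{FLL} keep the analytic interpolation, but insert a weight in time that makes the time kernels on both lines integrable. Our weight $\omega$ in \eqref{omega} serves the same purpose. Hadama-Toyoshima \cite{HT} round the potential to powers of two and count eigenvalues by splitting the kernel into a near part and a Hilbert-Schmidt far part, as we do. Their near part requires a decomposition of the spectrum and the selection of a good spectral scale. For $n>1$ they obtain a Lorentz space estimate at the critical point, and they deduce the other pairs by interpolation and the Keel-Tao theorem. This longer route also gives $\beta=p/2$ in (iii) when $n>2$. These two refinements are not part of Theorems \ref{thmS} and \ref{thmW}, and we do not recover them.

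Splitting an operator into a small part and a Hilbert-Schmidt part according to the size of a product of two weights is an idea of Cwikel \cite{Cw}. In particular, \eqref{cwikel} below is his argument. What we add is the cut \eqref{cut}. The eigenvalue count that it produces can be integrated in the threshold, and the integral is the desired strong estimate for every $\beta$ in \eqref{range}. So nothing remains to be interpolated. Case (iv) is the single-function endpoint estimate of \cite{KT}, which is quoted in \cite{WZZ} through \cite{Dinh}. We include a short proof of it, but the other cases do not depend on it.

\subsection{Organization of the paper}
Section 2 reduces both theorems to an estimate for one frequency block on one time interval. This routine localization follows \cite{BGT,WZZ}. Section 3 proves that estimate.

\section{Proof of Strichartz estimates on general manifolds}
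Let $P$ be any real function of $\Delta$, and let $\chi:\mathbb R\to[0,1]$ have compact support. Then
\[
U(t)=e^{itP}\chi(\sqrt\Delta)
\]
is a contraction of finite rank on $L^2(M)$, and $U(t)U(s)^*$ has the bounded continuous kernel
\[
G_{t-s}(x,y)=\sum_k\chi(\la_k)^2\,\big(e^{i(t-s)P}e_k\big)(x)\,\overline{e_k(y)}.
\]

\begin{prop}\label{prop}
Let $J$ be a bounded interval and $A>0$. Suppose that
\begin{equation}\label{disp}
|G_{t-s}(x,y)|\le\Big(\frac A{|t-s|}\Big)^{n/2}\qquad\text{for all } t\neq s\text{ in }J\text{ and } x,y\in M.
\end{equation}
Let $(p,q)$ be $n$-admissible with $q>2$. Suppose that either $\beta\ge1$ satisfies \eqref{range}, or $p=2$ and $\beta=1$. Then for all orthonormal systems $(f_j)_j$ in $L^2(M)$ and all $\nu\in l^\beta$,
\[
\Big\|\sum_j\nu_j|U(t)f_j|^2\Big\|_{L_t^{p/2}L_x^{q/2}(J\times M)}\le CA^{2/p}\|\nu\|_{l^\beta},
\]
where $C$ depends only on $n$, $p$ and $\beta$.
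\end{prop}

We postpone the proof to Section 3. The hypothesis \eqref{disp} is supplied by the following classical kernel bounds, which are also the input in \cite{WZZ}. For (a) see Burq-G\'erard-Tzvetkov \cite[Lemma 2.5]{BGT} and Dinh \cite[(3.8)]{Dinh}. For (b) see Sogge \cite[Chapter 4]{Sog} and Cacciafesta-Danesi-Meng \cite[Prop.~3]{CDM}.

\begin{lem}[Dispersive estimates]\label{lemD}
Given $\varphi\in C_0^\infty(\mathbb R\setminus\{0\})$, $\alpha\in(0,\infty)\setminus\{1\}$ and $m\ge0$, there are $t_0,C>0$ such that for $0<h\le1$:

{\rm(a)} if $|t|\le t_0h^{\alpha-1}$, then
\[
\|e^{it\Delta^{\alpha/2}}\varphi(h\sqrt\Delta)\|_{L^1\to L^\infty}\le Ch^{-d}(1+|t|h^{-\alpha})^{-d/2};
\]

{\rm(b)} if $|t|\le t_0$, then
\[
\|e^{it\sqrt{m^2+\Delta}}\varphi(h\sqrt\Delta)\|_{L^1\to L^\infty}\le Ch^{-d}(1+|t|h^{-1})^{-(d-1)/2}.
\]
\end{lem}

\subsection{Proof of Theorem \ref{thmS}}
We may assume $\nu_j\ge0$. If $q=2$, then $p=\infty$ and $\beta=1$, and \eqref{main} is the conservation of the $L^2$ norm. So let $q>2$, in which case $\sigma>0$.

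Take an even $\psi\in C_0^\infty(\mathbb R)$ that equals $1$ on $[0,1]$ and is nonincreasing on $[0,\infty)$. Put $\chi_0=\psi$ and $\chi_\ell(\la)=\psi(2^{-\ell}\la)-\psi(2^{1-\ell}\la)$ for $\ell\ge1$, and let $U_\ell(t)=e^{itP}\chi_\ell(\sqrt\Delta)$. By Lemma \ref{lemD}(a) with $h=2^{-\ell}$, the family $U_\ell$ satisfies \eqref{disp} with $n=d$ and $A=A_\ell$ on every interval of length $\delta_\ell$, where
\[
A_\ell\approx2^{(2-\alpha)\ell},\qquad\delta_\ell=t_0\,2^{(1-\alpha)\ell}.
\]
For $\ell=0$ this holds simply because the kernel is bounded. Cover $I$ by $O(1+\delta_\ell^{-1})$ such intervals, apply Proposition \ref{prop} on each, and add the $(p/2)$-th powers. This gives
\begin{equation}\label{block}
\Big\|\sum_j\nu_j|U_\ell(t)f_j|^2\Big\|_{L_t^{p/2}L_x^{q/2}(I\times M)}
\ls\big(A_\ell+A_\ell/\delta_\ell\big)^{2/p}\|\nu\|_{l^\beta}\approx2^{\sigma\ell}\|\nu\|_{l^\beta}.
\end{equation}
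On $\mathcal H_N$ we have $e^{itP}=\sum_{2^\ell<2N}U_\ell(t)$. By the triangle inequality in $L^p_tL^q_xl^2_j$, the square root of the left side of \eqref{main} is therefore
\[
\ls\sum_{2^\ell<2N}2^{\sigma\ell/2}\|\nu\|_{l^\beta}^{1/2}\ls N^{\sigma/2}\|\nu\|_{l^\beta}^{1/2},
\]
as required. \qed

\subsection{Proof of Theorem \ref{thmW}}
By Lemma \ref{lemD}(b) we may now take $n=d-1$, $A_\ell\approx2^{\ell(d+1)/(d-1)}$ and $\delta_\ell=t_0$. Then \eqref{block} holds with $\sigma=\frac2p\frac{d+1}{d-1}$, and the rest of the proof is unchanged. \qed

\section{Proof of the estimate on one time interval}
We now prove Proposition \ref{prop}. Replacing $P$ by $AP$ and $J$ by $A^{-1}J$, we may assume $A=1$. We may also assume that the system is finite and that $\nu_j\ge0$. Put
\[
r=2(q/2)',\qquad a=(p/2)',\qquad b=\beta'.
\]
Then $2<r<\infty$, admissibility reads $\frac1a=1-\frac nr$, and \eqref{range} reads
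\begin{equation}\label{range2}
b\ge r\qquad\text{and}\qquad b>a.
\end{equation}

\subsection{Reduction to eigenvalues}
This step is the elementary half of the duality principle of \cite{FS}. Let $\rho=\sum_j\nu_j|U(t)f_j|^2$. Its norm in $L_t^{p/2}L_x^{q/2}$ is the supremum of $\int_{J\times M}\rho W^2$ over all $W\ge0$ with
\begin{equation}\label{Wnorm}
\|W\|_{L_t^{2a}L_x^r(J\times M)}\le1.
\end{equation}
At the cost of a factor $16$, we may assume that \emph{$W$ takes finitely many values, each of the form $2^k$ with $k\in\mathbb Z$}. Indeed, let $c>0$ be the constant function of norm one, and round $\frac12(\min\{W,R\}+c)$ down to a power of two. The result satisfies \eqref{Wnorm} and is at least $\frac14\min\{W,R\}$, and we let $R\to\infty$.

Fix such a $W$. Define the finite rank operator $T:L^2(M)\to L^2(J\times M)$ by $Tf(t,x)=W(t,x)\,U(t)f(x)$. Let $\mu_k$ be the nonzero eigenvalues of $T^*T$, with orthonormal eigenvectors $v_k$. By Bessel's inequality, the matrix $c_{jk}=|\langle f_j,v_k\rangle|^2$ has row and column sums at most one. So H\"older's inequality gives
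\[
\int_{J\times M}\rho W^2=\sum_j\nu_j\|Tf_j\|_{L^2}^2=\sum_{j,k}c_{jk}\nu_j\mu_k\le\|\nu\|_{l^\beta}\|\mu\|_{l^b}.
\]
It remains to prove
\begin{equation}\label{goal}
\|\mu\|_{l^b}\le C(n,p,\beta).
\end{equation}
The $\mu_k$ are also the nonzero eigenvalues of $TT^*$, whose kernel is
\[
K(t,x,s,y)=W(t,x)\,G_{t-s}(x,y)\,W(s,y).
\]
We identify kernels with operators. For a kernel $L$ on $(J\times M)^2$, let $L_{t,s}$ be the operator on $L^2(M)$ with kernel $L(t,\cdot,s,\cdot)$.

\subsection{The case $p>2$}\label{nonend}
Both upper bounds in \eqref{range} exceed $1$. By increasing $\beta$ we may therefore assume $b<\infty$. For $t\ne s$ define
\[
\kappa(t,s)=\frac{\|W(t)\|_{L^r}\|W(s)\|_{L^r}}{|t-s|^{n/r}},\qquad
Z=W(t,x)W(s,y),\qquad Y=\min\{Z,\kappa\}.
\]

\begin{lem}\label{lemF}
For all $t\ne s$ in $J$ and all $u>0$,
\[
\|(K\one_{\{Y\le u\}})_{t,s}\|\le3u
\qquad\text{and}\qquad
\iint_{M\times M}|K|^2\,Y^{b-2}\,dxdy\le\kappa(t,s)^b.
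\]
\end{lem}

\begin{proof}
By \eqref{disp},
\begin{equation}\label{moment}
\iint|K|^2Z^{r-2}\,dxdy\le|t-s|^{-n}\iint Z^r\,dxdy=\kappa^r.
\end{equation}
Since $b\ge r\ge2$, we have $Y^{b-2}\le Z^{r-2}\kappa^{b-r}$, and the second inequality follows.

For the first, let $E_k(t)=\{x:W(t,x)=2^k\}$. For each $l\in\mathbb Z$,
\[
(K\one_{\{Z=2^l\}})_{t,s}=2^l\sum_k\one_{E_k(t)}\,U(t)U(s)^*\,\one_{E_{l-k}(s)}.
\]
The terms of this sum are contractions that act on mutually orthogonal subspaces and have mutually orthogonal ranges. So the sum is a contraction, and adding over $2^l\le u$ gives
\begin{equation}\label{cwikel}
\|(K\one_{\{Z\le u\}})_{t,s}\|\le2u.
\end{equation}
If $u<\kappa$, then $Y\le u$ means $Z\le u$, and we are done. If $u\ge\kappa$, we must bound all of $K_{t,s}$. Its part with $Z\le\kappa$ has norm at most $2\kappa$ by \eqref{cwikel}. Its part with $Z>\kappa$ has Hilbert-Schmidt norm at most $(\kappa^{2-r}\kappa^r)^{1/2}=\kappa$ by \eqref{moment}. Hence $\|K_{t,s}\|\le3\kappa\le3u$.
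\end{proof}

Next we choose how the level $u$ depends on $(t,s)$. Let $g(t)=\|W(t)\|_{L^r}^a>0$. Then $\|g\|_{L^2(J)}\le1$ by \eqref{Wnorm}, and $\kappa=(g(t)g(s))^{1/a}|t-s|^{1/a-1}$. Set
\begin{equation}\label{omega}
\omega(t,s)=(g(t)g(s))^\theta\,|t-s|^{\theta-1},\qquad\theta=\frac{b/a-1}{b-1}.
\end{equation}
Since $b>a>1$, we have $0<\theta<1$. The value of $\theta$ is chosen so that
\begin{equation}\label{identity}
\kappa(t,s)^b=g(t)g(s)\,\omega(t,s)^{b-1}.
\end{equation}
The Hardy-Littlewood-Sobolev inequality \cite[Theorem 4.3]{LL} states that
\[
\iint_{\mathbb R^2} H(t)H(s)|t-s|^{\theta-1}\,dtds\le C_\theta\|H\|_{L^{2/(1+\theta)}}^2\qquad(H\ge0,\ 0<\theta<1).
\]
Taking $H=g^\theta F$ and using H\"older's inequality, we get
\begin{equation}\label{hls}
\iint_{J\times J}\omega(t,s)F(t)F(s)\,dtds\le C_\theta\|F\|_{L^2(J)}^2\qquad(F\ge0).
\end{equation}

For $\tau>0$ we now cut the kernel:
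\begin{equation}\label{cut}
K=K^\flat+K^\sharp,\qquad K^\flat=K\one_{\{Y\le\tau\omega\}},\qquad K^\sharp=K\one_{\{Y>\tau\omega\}}.
\end{equation}
Let $\phi_k\in L^2(J\times M)$ be orthonormal with $K\phi_k=\mu_k\phi_k$. By the first inequality of Lemma \ref{lemF} with $u=\tau\omega(t,s)$, and by \eqref{hls},
\[
|\langle K^\flat\phi_k,\phi_k\rangle|\le3\tau\iint\omega(t,s)\|\phi_k(t)\|_{L^2}\|\phi_k(s)\|_{L^2}\,dtds\le3C_\theta\tau.
\]
So $\mu_k>4C_\theta\tau$ forces $|\langle K^\sharp\phi_k,\phi_k\rangle|>C_\theta\tau$. The numbers $\langle K^\sharp\phi_k,\phi_k\rangle$ are the coefficients of the function $K^\sharp$ along the orthonormal functions $\phi_k(t,x)\overline{\phi_k(s,y)}$. Bessel's inequality therefore gives
\[
(C_\theta\tau)^2\,\#\{k:\mu_k>4C_\theta\tau\}\le\int_{\{Y>\tau\omega\}}|K|^2\,dxdydtds.
\]
Multiply by $\tau^{b-3}$ and integrate over $\tau>0$, recalling that $b>2$. Using the second inequality of Lemma \ref{lemF}, then \eqref{identity}, and then \eqref{hls} with $F=g$, we obtain
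\begin{align*}
\sum_k\mu_k^b&\ls\int|K|^2\Big(\frac Y\omega\Big)^{b-2}dxdydtds
\le\iint\kappa^b\omega^{2-b}\,dtds\\
&=\iint\omega(t,s)g(t)g(s)\,dtds\le C_\theta.
\end{align*}
The implicit constant depends only on $b$ and $\theta$. This proves \eqref{goal} for $p>2$. \qed

\subsection{The case $p=2$}
Here $r=n\ge3$ and $a=b=\infty$, so \eqref{goal} says that $\|T\|\ls1$. As in \cite{KT}, we show that distant dyadic levels interact weakly. We use one time scale for each pair of levels, a form of splitting that also appears in \cite{HT}.

Let $T_k=\one_{\{W=2^k\}}T$. We claim that for all $k,l\in\mathbb Z$ and $\delta>0$,
\begin{equation}\label{levels}
\|T_kT_l^*\|\le3\cdot2^l\delta^{1/2}\|T_k\|+4\,(2^{k+l}\delta)^{1-n/2}.
\end{equation}
Put $J_j=J\cap[j\delta,(j+1)\delta)$ and write $T_kT_l^*=\sum_{j,j'}(\one_{J_j}T_k)(\one_{J_{j'}}T_l)^*$. Since $U(t)$ is a contraction, $\|\one_{J_{j'}}T_l\|\le2^l\delta^{1/2}$. The terms with $|j-j'|\le1$ form three block diagonals, each of norm at most $2^l\delta^{1/2}\|T_k\|$. In the other terms $|t-s|\ge\delta$. By \eqref{Wnorm}, the set $\{x:W(t,x)=2^k\}$ has measure at most $2^{-kn}$ for almost every $t$. So \eqref{disp} bounds the Hilbert-Schmidt norm of $(T_kT_l^*)_{t,s}$ by $2^{(k+l)(1-n/2)}|t-s|^{-n/2}$. Since $\int_{|t|\ge\delta}|t|^{-n/2}dt\le4\delta^{1-n/2}$, Young's inequality in time completes the proof of \eqref{levels}.

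Taking $l=k$ and $\delta=4^{-k}$ gives $\|T_k\|^2\le3\|T_k\|+4$, so $\|T_k\|\le4$. For $k\ge l$ take $\delta=2^{-(k+3l)/2}$. Then
\[
\|T_lT_k^*\|=\|T_kT_l^*\|\le12\cdot2^{-(k-l)/4}+4\cdot2^{-(n-2)(k-l)/4}\le16\cdot2^{-|k-l|/4}.
\]
Finally, for $F\in L^2(J\times M)$ put $F_k=\one_{\{W=2^k\}}F$. Then
\[
\|T^*F\|_{L^2}^2=\sum_{k,l}\langle T_kT_l^*F_l,F_k\rangle\le16\sum_{k,l}2^{-|k-l|/4}\|F_k\|_{L^2}\|F_l\|_{L^2}\ls\|F\|_{L^2}^2.
\]
This completes the proof of Proposition \ref{prop}. \qed

\medskip
\noindent\textbf{Remark.} In Section \ref{nonend}, the assumption $q<\infty$, that is $r>2$, served only to ensure $b>2$. If $n=1$ and $(p,q)=(4,\infty)$, then $r=a=2$, and $b>2$ already follows from \eqref{range2}. So the same proof extends Theorem \ref{thmS} with $d=1$, and Theorem \ref{thmW} with $d=2$, to this pair for all $\beta<2$. For the Schr\"odinger equation on the real line, the corresponding range was completed recently by Gong-Hadama-Toyoshima \cite{GHT}.

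\end{document}
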